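\documentclass[a4paper,10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathrsfs,enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{assums}[defi]{Assumptions}
\newtheorem{rem}[defi]{Remark}
\newtheorem{ex}[defi]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{coro}[defi]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Hb}{\mathbb H}
\newcommand{\Xf}{\mathfrak X}
\newcommand{\BF}{\mathscr B}
\newcommand{\mf}{\boldsymbol m}
\newcommand{\Sf}{\boldsymbol S}
\newcommand{\emin}{\boldsymbol e_-}
\newcommand{\di}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\mathcal O}
\newcommand{\ind}{\mathbf 1}
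\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}

\title{The singularity at zero of the density of states of random Gram matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace*{-1.5cm}

\begin{abstract}
Away from zero, the self-consistent density of states of a random Gram matrix $XX^*$ is known to have only square and cubic-root singularities. We classify its behaviour at zero under the same assumptions, without any block structure of the variance profile. For square matrices with no atom at zero, the singularity is either $E^{-1/2}$ or, in an integrated sense, at least as strong as $E^{-2/3}$. The zero pattern decides which case holds. For square and rectangular matrices we determine all possible power laws of the density and, up to constants, all possible growth rates of its Stieltjes transform. Infinitely many bands can accumulate at zero. We also prove a scale-invariant $1/3$-H\"older estimate which holds down to zero for every variance profile.
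\end{abstract}

\section{Introduction}

Let $X$ be a large $p\times n$ matrix with independent, centered entries and variance profile $S=(s_{kq})$. The eigenvalues of the \emph{random Gram matrix} $XX^*$ approximately follow a deterministic measure $\nu$, the \emph{self-consistent density of states}. It is computed from the \emph{Dyson equation} \cite{Girko}
\begin{equation}\label{eq:Dyson}
-\frac1{m(\zeta)}=\zeta-S\frac1{1+S^tm(\zeta)},\qquad \zeta\in\Hb:=\{\zeta\in\Cb:\Im\zeta>0\}.
\end{equation}
Limits as $p,n\to\infty$ are described by the same equation with an integral operator $S$, and we work in that generality. For constant variances, $\nu$ is the Marchenko--Pastur law \cite{MP}. It has a hard edge $E^{-1/2}$ at zero if $p=n$ and a gap above zero if $p\ne n$.

For general profiles, Alt \cite{Alt} classified the singularities of $\nu$ away from zero, building on the theory of Ajanki, Erd\H os and Kr\"uger \cite{CPAM,QVE}. Under the conditions (A1)--(A4) recalled below, the density on $[\delta,\infty)$ is $1/3$-H\"older continuous and has finitely many singularities, each a square-root edge or a cubic-root cusp. The constants depend on $\delta>0$, and the theorem does not describe the density near zero.

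Results at zero are available for special classes of profiles. Alt, Erd\H os and Kr\"uger \cite{Gram} obtained the hard edge for block fully indecomposable square profiles, and the gap for rectangular profiles bounded from below. Kr\"uger and Renfrew \cite{KR} treated profiles made of finitely many constant blocks. In the absence of an atom they found, in our variables, the singularities $E^{-1+1/(\ell+2)}$, where the integer $\ell\ge0$ is determined by the zero pattern. See also Kolupaiev \cite{Kol} for staircase patterns, Ebke and Kr\"uger \cite{EK} for microscopic limits, and Kargin \cite{Kar1,Kar2} for matrix semicircular elements. Triangular and Young diagram shaped matrices with constant variances are studied in \cite{DH,CLM,BC,Hear}. Hall-type conditions on a finite variance profile are related to hard-edge quantities in \cite{HYLA}.

In this note, we classify the behaviour at zero for the whole class of profiles considered in \cite{Alt}. The answer depends on the largest rectangles on which $s$ vanishes. If these are small, then the Marchenko--Pastur behaviour persists. Otherwise there is a continuum of possible singularities, subject to a single monotonicity constraint. In particular, the exponents $\gamma$ for which the density can be asymptotic to $cE^{\gamma-1}$ are exactly the following.
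\begin{center}
\begin{tabular}{l|l}
Atom at zero in the densities of states of $XX^*$ and $X^*X$ & Possible $\gamma$\\ \hline
in neither & $(0,1/3]\cup\{1/2\}$\\
in exactly one & $(0,1/2]$\\
in both & $(0,\infty)$
\end{tabular}
\end{center}
In contrast to the block case, the zero pattern does not determine $\gamma$. We also show that the number of singularities in $(0,\infty)$ can be infinite, so the finiteness statement of \cite{Alt} fails for $\delta=0$. The H\"older estimate for the density of $\nu$, on the other hand, has a scale-invariant form that holds on all of $(0,\infty)$. It needs none of (A1)--(A4) and its constant is absolute, in the spirit of Biane's estimate for free convolutions with the semicircle law \cite{Biane}.

As in \cite{Alt,Gram}, we rewrite \eqref{eq:Dyson} as a quadratic vector equation. Near zero its solution may be unbounded, and the spectral gap estimates of those papers degenerate. Two arguments replace them. Near the real axis, we test the linearized equation against a weight depending only on the phase of the solution. On the imaginary axis, we identify the derivative of the smoothed eigenvalue counting function with an effective conductance and apply the Dirichlet principle for electrical networks. The threshold $1/3$ then comes from three resistors in series. They are located by means of a continuous analogue of the Dulmage--Mendelsohn decomposition \cite{DM}.

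\section{Main results}

\subsection{Regularity down to zero}

Let $(\Xf_1,\pi_1)$ and $(\Xf_2,\pi_2)$ be measure spaces of total masses $p,n\in(0,\infty)$. We write $\di k$ and $\di q$ for $\pi_1(\di k)$ and $\pi_2(\di q)$, and $\abs{A}$ for the measure of a set $A$. Integrals are not normalized. Let $\BF_i$ be the space of bounded measurable functions on $\Xf_i$ with the supremum norm. A \emph{profile} is a measurable function $s\colon\Xf_1\times\Xf_2\to[0,\infty)$ such that
\[
(Sv)_k:=\int s_{kq}v_q\,\di q,\qquad (S^tu)_q:=\int s_{kq}u_k\,\di k
\]
define bounded operators $S\colon\BF_2\to\BF_1$ and $S^t\colon\BF_1\to\BF_2$. By \cite[Proposition 2.1]{Alt}, equation \eqref{eq:Dyson} has a unique solution $m\colon\Hb\to\BF_1$ with $\Im m>0$, and $m_k(\zeta)=\int(E-\zeta)^{-1}\nu_k(\di E)$ for probability measures $\nu_k$ on $[0,\infty)$. We set
\begin{equation}\label{eq:defN}
\nu:=\int\nu_k\,\di k,\qquad d_1:=\nu(\{0\}),\qquad d_2:=d_1+n-p,\qquad N(t):=\int_{(0,\infty)}\frac{t}{E+t}\,\nu(\di E).
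\end{equation}
Thus $N(t)$ is a smoothed version of $\nu((0,t])$, and $N(t)/t$ is the Stieltjes transform of $\nu|_{(0,\infty)}$ at $-t$. The numbers $d_1$ and $d_2$ are the atoms at zero for $XX^*$ and $X^*X$. Replacing $S$ by $S^t$ exchanges them and does not change $\nu|_{(0,\infty)}$, see \eqref{eq:Nuv} below.

\begin{thm}[Regularity of $\nu$]\label{thm:reg}
There is an absolute constant $C$ with the following property. For every profile, $\nu$ has a continuous density $\nu^d$ on $(0,\infty)$. For $0<E\le E'\le2E$ and $N_i:=d_i+N(E)$, we have
\begin{align}
E\nu^d(E)&\le C(N_1N_2)^{1/2},\label{eq:sup}\\
\abs{E'\nu^d(E')-E\nu^d(E)}&\le C\Big(N_1N_2(N_1+N_2)\,\frac{E'-E}{E}\Big)^{1/3}.\label{eq:Hoelder}
\end{align}
\end{thm}

The exponent $1/3$ is optimal because of the cusps. Both bounds are attained up to constants by all Marchenko--Pastur laws with $p\le n/2$. Indeed, the support of their density has relative width of order $(p/n)^{1/2}$, and the maximum of $E\nu^d(E)$ is of order $(pn)^{1/2}$.

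If there are no atoms, then both right-hand sides are proportional to $N(E)$, however small this mass is. This turns asymptotics of $N$ into pointwise asymptotics of the density.

\begin{coro}\label{cor:Tauber}
Let $d_1=d_2=0$ and $\gamma\in(0,1)$. If $N(xt)/N(t)\to x^\gamma$ as $t\downarrow0$ for every $x>0$, then
\[
\nu^d(E)=\frac{\sin\pi\gamma}{\pi}\,\frac{N(E)}{E}\,(1+o(1)),\qquad E\downarrow0.
\]
\end{coro}

\subsection{Singularities at zero}

For a fixed profile, the assumptions of \cite{Alt} read as follows.

\begin{assums}\leavevmode
\begin{enumerate}
\item[(A1)] The ratio $p/n$ lies between two positive constants. For a fixed profile this is automatic.
\item[(A2)] There are $L_1,L_2\ge1$ and $c>0$ such that $(SS^t)^{L_1}u\ge c\int u$ and $(S^tS)^{L_2}v\ge c\int v$ for all nonnegative $u\in\BF_1$ and $v\in\BF_2$.
\item[(A3)] We have $\inf_k\int(\eps+\norm{s_{k\cdot}-s_{l\cdot}}_{L^2}^2)^{-1}\di l\to\infty$ as $\eps\downarrow0$, and the same holds for $S^t$.
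\item[(A4)] We have $\sup_k\int s_{kq}^2\,\di q<\infty$ and $\sup_q\int s_{kq}^2\,\di k<\infty$.
\end{enumerate}
\end{assums}

Let $\mathfrak P:=\{E>0:\nu^d(E)>0\}$. Under (A1)--(A4), Theorem 2.3 of \cite{Alt} shows that $\mathfrak P\cap(\delta,\infty)$ is a finite union of intervals for every $\delta>0$, and that each point of $\partial\mathfrak P\cap(0,\infty)$ is a square-root edge or a cubic-root cusp.

\begin{defi}
A \emph{zero rectangle} is a set $A\times D\subset\Xf_1\times\Xf_2$ with $\abs A,\abs D>0$ on which $s=0$ almost everywhere. Its \emph{size} is $\abs A+\abs D$. The profile is \emph{subcritical} if every zero rectangle has size less than $\max\{p,n\}$, \emph{supercritical} if some zero rectangle has size greater than $\max\{p,n\}$, and \emph{critical} otherwise.
\end{defi}

For profiles that are not subcritical, we define
\begin{equation}\label{eq:gamma}
\gamma_*:=\begin{cases}1/3&\text{if $S$ is critical and }p=n,\\ 1/2&\text{if $S$ is critical and }p\ne n,\\ 1&\text{if $S$ is supercritical.}\end{cases}
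\end{equation}
We call $\psi\colon(0,1]\to(0,\infty)$ \emph{$\gamma_*$-admissible} if $\psi$ is nondecreasing, $\psi(0+)=0$, and $t^{-\gamma_*}\psi(t)$ is nonincreasing. The next two theorems are our main result.

\begin{thm}[Singularity at zero]\label{thm:zero}
Assume \textup{(A2)} and \textup{(A4)}. Then $S$ is supercritical if and only if $d_1>0$ and $d_2>0$. Moreover, the following holds.
\begin{enumerate}[(i)]
\item If $S$ is subcritical, then there are two cases.

\textup{HARD EDGE:} If $p=n$, then there is $c\in\BF_1$ with $\inf_kc_k>0$ such that, near zero and uniformly in $k$, the measure $\nu_k$ has the density $c_kE^{-1/2}+\ord(E^{1/2})$.

\textup{GAP:} If $p\ne n$, then $\nu((0,\delta))=0$ for some $\delta>0$.
\item If $S$ is not subcritical, then $N/(1+CN)$ is $\gamma_*$-admissible for some constant $C\ge0$. In particular, $\lim_{t\downarrow0}t^{-\gamma_*}N(t)$ exists in $(0,\infty]$.
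\end{enumerate}
\end{thm}

Up to constant factors, there are no further restrictions on $N$. We write $f\lesssim g$ if $f\le Cg$ for a constant $C$ that may depend on the profile, and $f\asymp g$ if $f\lesssim g\lesssim f$.

\begin{thm}[All admissible singularities occur]\label{thm:sharp}
In each of the three cases of \eqref{eq:gamma}, each of the following properties is realized by a profile satisfying \textup{(A1)--(A4)}.
\begin{enumerate}[(i)]
\item $N\asymp\psi$ on $(0,1]$, for any prescribed $\gamma_*$-admissible function $\psi$.
\item $\nu^d(E)=cE^{\gamma-1}(1+o(1))$ as $E\downarrow0$ with some $c>0$. Here any $\gamma\in(0,\gamma_*]$ can be prescribed in the critical cases, and any $\gamma>0$ in the supercritical case.
\item The support of $\nu$ has infinitely many connected components, accumulating at zero.
\end{enumerate}
\end{thm}

The table in the introduction follows. Indeed, a density asymptotic to $cE^{\gamma-1}$ gives $N(t)\le t^{\min\{\gamma,1\}+o(1)}$, so Theorem \ref{thm:zero} forces $\gamma\le\gamma_*$ in the critical cases. Singularities beyond all power laws also occur, for instance $N(t)\asymp1/(3+\abs{\log t})$.

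\begin{rem}\leavevmode
\begin{enumerate}[(i)]
\item (Finitely many singularities) For subcritical profiles, and in the setting of Corollary \ref{cor:Tauber}, $\nu^d$ is either positive or identically zero on some interval $(0,\delta)$. Under (A1)--(A4), there are then only finitely many edges and cusps in all of $(0,\infty)$.
\item (Scope) The constants in Theorem \ref{thm:zero} depend on $S$ itself, not only on the constants in the assumptions. Part (ii) concerns $N$, and by Theorem \ref{thm:sharp}(iii) there is no corresponding pointwise lower bound on $\nu^d$. We do not know whether Corollary \ref{cor:Tauber} extends to critical profiles with $p\ne n$ that satisfy (A1)--(A4).
\item (Constant variances) Every exponent $\gamma\in(0,1/3]$ already occurs for the indicator function of a polygon, see Example \ref{ex:polygon}.
\end{enumerate}
\end{rem}

\section{Quadratic vector equation}

Let $\Xf:=\Xf_1\sqcup\Xf_2$ carry the measure $\pi_1+\pi_2$ and let $\BF:=\BF_1\oplus\BF_2$. We extend $s$ to a symmetric kernel $s_{xy}$ on $\Xf^2$ that vanishes on $\Xf_1^2\cup\Xf_2^2$, and denote the associated operator by $\Sf$. We use the following facts from \cite[Theorem 2.1]{QVE}. For each $z\in\Hb$, the equation
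\begin{equation}\label{eq:QVE}
-\frac1{\mf}=z+\Sf\mf
\end{equation}
has a unique solution $\mf(z)\in\BF$ with $\Im\mf>0$. The map $\mf\colon\Hb\to\BF$ is analytic, and there are symmetric probability measures $\rho_x$ on $\R$ such that
\begin{equation}\label{eq:Stieltjes}
\mf_x(z)=\int\frac{\rho_x(\di\tau)}{\tau-z}=\int\frac{z}{\tau^2-z^2}\,\rho_x(\di\tau).
\end{equation}
Eliminating the components in $\Xf_2$ gives $\mf_k(z)=zm_k(z^2)$ for $k\in\Xf_1$. Hence $\nu_k$ is the image of $\rho_k$ under $\tau\mapsto\tau^2$.

\subsection{H\"older continuity}

Set $r(z):=-z\mf(z)$, $M_i(z):=\int_{\Xf_i}\abs{r(z)}$ and $M:=M_1+M_2$. Theorem \ref{thm:reg} will follow from the next estimate.

\begin{pro}\label{pro:derivative}
For every profile, $z\in\Hb$ and $i=1,2$, we have
\[
\int_{\Xf_i}\abs{zr'(z)}\le70\,(\sin\arg z)^{-2/3}M_i(z)^{2/3}M(z)^{1/3}.
\]
\end{pro}

\begin{proof}
By transposition and $\mf(-\bar z)=-\overline{\mf(z)}$, we may assume $i=1$ and $\varphi:=\arg z\le\pi/2$. Put
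\[
\eps:=\sin\varphi,\qquad\theta_x:=\arg\mf_x,\qquad\sigma_x:=\sin\theta_x,\qquad\Theta_{xy}:=\theta_x+\theta_y.
\]
We use the kernel $F_{xy}:=\abs{\mf_x}s_{xy}\abs{\mf_y}$ of \cite{QVE}, together with $K_{xy}:=\mf_xs_{xy}\mf_y=F_{xy}e^{\ii\Theta_{xy}}$. Equation \eqref{eq:QVE} and its imaginary part give
\begin{equation}\label{eq:identities}
K1=r-1,\qquad\sigma=\eps\abs r+F\sigma.
\end{equation}
By \eqref{eq:Stieltjes}, we have $\varphi\le\theta\le\pi-\varphi$ and $\abs{\mf'}\le\Im\mf/\Im z$. Therefore
\[
\sigma\ge\eps,\qquad-\Im r=\abs r\sin(\theta+\varphi)\ge0,\qquad\abs{z\mf'/\mf}\le\sigma/\eps.
\]
Let $\emin:=\ind_{\Xf_1}-\ind_{\Xf_2}$ and $w:=z\mf'/\mf-\emin$. Differentiating \eqref{eq:QVE} yields $(1-K)(z\mf'/\mf)=-r$. The block structure of $\Sf$ and \eqref{eq:identities} yield $(1-K)\emin=\emin r$. Thus
\begin{equation}\label{eq:w}
(1-K)w=-2r\ind_{\Xf_1},\qquad\abs w\le2\sigma/\eps.
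\end{equation}
Define $\delta\in(0,1]$ by $\delta^3=\eps(M_1/M)^{1/2}$. Since $zr'=r(2+w)$ on $\Xf_1$, it suffices to prove
\begin{equation}\label{eq:J}
J:=\int_{\Xf_1}\abs r\abs w\le68\,\delta^{-2}M_1.
\end{equation}
For $\delta<\eps$ this follows from $\abs w\le2/\eps$. We therefore assume $\delta\ge\eps$.

\emph{Step 1: The real part.} For $x,y\in\Xf$, set
\[
a_{xy}:=w_x\cot\theta_x-w_y\cot\theta_y,\qquad b_{xy}:=w_x+w_y,\qquad Q_{xy}:=\sigma_x\sigma_y\big(\abs{a_{xy}}^2+\abs{b_{xy}}^2\big).
\]
Expanding the squares gives
\[
Q_{xy}=\frac{\sigma_y}{\sigma_x}\abs{w_x}^2+\frac{\sigma_x}{\sigma_y}\abs{w_y}^2-2\cos\Theta_{xy}\,\Re(\bar w_xw_y).
\]
We insert $1=(\eps\abs r+F\sigma)/\sigma$ into $\int\abs w^2$ and use the symmetry of $F$. Together with \eqref{eq:w}, this yields
\begin{equation}\label{eq:real}
\int\frac{\eps}{\sigma}\abs r\abs w^2+\frac12\iint FQ=\Re\int\bar w\,(1-K)w\le2J.
\end{equation}
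Similarly, $\Re\int r=\int1+\iint F\cos\Theta\ge\iint F_{xy}(\sigma_y/\sigma_x-1)$. After symmetrizing, we obtain
\begin{equation}\label{eq:jumps}
\frac12\iint F_{xy}\frac{(\sigma_x-\sigma_y)^2}{\sigma_x\sigma_y}\le M.
\end{equation}

\emph{Step 2: The weighted imaginary part.} Let $\chi:=\min\{\sigma,\delta^2/\sigma\}\le1$. By \eqref{eq:identities} and \eqref{eq:w}, we have $\int K_{xy}b_{xy}\,\di y=r_xw_x+2r_x\ind_{\Xf_1}(x)$. We multiply by $\chi_x\bar w_x$, integrate, and take the imaginary part. The result is
\begin{equation}\label{eq:imag}
\int\chi\sin(\theta+\varphi)\abs r\abs w^2\le2J+\frac12\iint F\abs D,\qquad D_{xy}:=\Im\big(e^{\ii\Theta_{xy}}(\chi_x\bar w_x+\chi_y\bar w_y)b_{xy}\big).
\end{equation}
We claim that
\begin{equation}\label{eq:D}
\abs{D_{xy}}\le7Q_{xy}+\frac{64\delta^4}{\eps^2}\frac{(\sigma_x-\sigma_y)^2}{\sigma_x\sigma_y}.
\end{equation}
Both sides are symmetric, so we assume $\sigma_y\le\sigma_x$ and drop the index $xy$. As $\chi$ is a $1$-Lipschitz function of $\sigma$, we have
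\[
\abs{\chi_x-\chi_y}\le\abs{\sigma_x-\sigma_y}=2\Big\lvert\cos\frac\Theta2\,\sin\frac{\theta_x-\theta_y}2\Big\rvert\le\abs{\sin\Theta}\le2\sigma_x.
\]
Thus $\chi_y-\chi_x=\kappa\sin\Theta$ for some $\kappa\in[-1,1]$. We also have $w_y\sin\Theta=\sigma_y(b\cos\theta_x-\sigma_xa)$. Substituting both relations into $\chi_xw_x+\chi_yw_y=\chi_xb+(\chi_y-\chi_x)w_y$ gives
\[
D=(\chi_x+\kappa\sigma_y\cos\theta_x)\abs b^2\sin\Theta-\kappa\sigma_x\sigma_y\Im(e^{\ii\Theta}\bar ab),\qquad\text{so}\qquad\abs D\le2\chi_x\sigma_x\abs b^2+3Q.
\]
If $\chi_x\le2\sigma_y$, then $2\chi_x\sigma_x\abs b^2\le4Q$. Otherwise $\sigma_x>2\sigma_y$ and $\delta^2>2\sigma_x\sigma_y$. In that case $\abs b\le4\sigma_x/\eps$ implies
\[
2\chi_x\sigma_x\abs b^2\le\frac{32\delta^2\sigma_x^2}{\eps^2}\le\frac{16\delta^4}{\eps^2}\frac{\sigma_x}{\sigma_y}\le\frac{64\delta^4}{\eps^2}\frac{(\sigma_x-\sigma_y)^2}{\sigma_x\sigma_y}.
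\]
This proves \eqref{eq:D}.

\emph{Step 3: Conclusion.} Since $\delta^4\eps^{-2}M=\delta^{-2}M_1$, the estimates \eqref{eq:real}--\eqref{eq:D} combine to
\[
\int\Big(\frac\eps\sigma+\chi\sin(\theta+\varphi)\Big)\abs r\abs w^2\le16J+64\,\delta^{-2}M_1.
\]
The weight in parentheses is at least $\delta^2/4$. For $\sigma\le2\delta$, this follows from $\eps\ge\delta^3$. For $\sigma>2\delta$, we have $\chi=\delta^2/\sigma$ and $\eps<\sigma/2\le1/2$, hence $\sin(\theta+\varphi)\ge\sigma\cos\varphi-\eps\ge\sigma/4$. The Cauchy--Schwarz inequality now gives $J^2\le4\delta^{-2}M_1(16J+64\delta^{-2}M_1)$, which implies \eqref{eq:J}.
\end{proof}

\subsection{The imaginary axis and the Dirichlet principle}

For $\eta>0$, write $t=\eta^2$ and $\mf(\ii\eta)=\ii(u,v)$ with $u\in\BF_1$ and $v\in\BF_2$. By \eqref{eq:Stieltjes}, $u$ and $v$ are positive. With $P_{kq}:=u_ks_{kq}v_q$, equation \eqref{eq:QVE} becomes
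\begin{equation}\label{eq:uv}
1=\eta u_k+\int P_{kq}\,\di q,\qquad1=\eta v_q+\int P_{kq}\,\di k.
\end{equation}
Since $\eta u_k=\int t(E+t)^{-1}\nu_k(\di E)$, integrating these two equations gives
\begin{equation}\label{eq:Nuv}
\eta\int u=d_1+N(t),\qquad\eta\int v=d_2+N(t).
\end{equation}

We call a pair $(A,B)$ of measurable sets $A\subset\Xf_1$, $B\subset\Xf_2$ \emph{closed} if $s=0$ a.e.\ on $A\times B^c$. For a closed pair, integrating \eqref{eq:uv} over $A$ and $B$ yields
\begin{equation}\label{eq:flux}
\abs A-\abs B=\eta\int_Au-\eta\int_Bv-\iint_{A^c\times B}P.
\end{equation}
Block versions of this cancellation and of the next lemma appear in \cite{KR}.

\begin{lem}[Atom at zero]\label{lem:atom}
For every profile, $d_1=\max\{\abs A-\abs B:(A,B)\text{ closed}\}$. In particular, $S$ is supercritical if and only if $d_1>0$ and $d_2>0$.
\end{lem}

\begin{proof}
Letting $\eta\downarrow0$ in \eqref{eq:flux} gives $\abs A-\abs B\le d_1$. Conversely, $\eta u_k$ decreases to $\nu^0_k:=\nu_k(\{0\})$. The sets $A:=\{\nu^0>0\}$ and $B:=\{S^t\nu^0>0\}$ form a closed pair. For $q\in B$, we have $v_q\le\eta/(S^t\nu^0)_q$. Therefore
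\[
\eta v_q+\int_{A^c}P_{kq}\,\di k\le\frac{\eta^2+S^t(\ind_{A^c}\eta u)_q}{(S^t\nu^0)_q}\longrightarrow0.
\]
The left-hand side is at most $1$, so \eqref{eq:flux} and dominated convergence give $\abs A-\abs B=d_1$.

Among pairs with $\abs A=0$ or $\abs{B^c}=0$, the maximum of $\abs A-\abs B$ is $\max\{0,p-n\}$. The other closed pairs correspond to zero rectangles $A\times B^c$ of size $n+\abs A-\abs B$. Hence $S$ is supercritical if and only if $d_1>\max\{0,p-n\}$.
\end{proof}

\begin{lem}[Dirichlet principle]\label{lem:Dirichlet}
For every profile, $tN'(t)$ is the minimum over real $f\in\BF$ of
\[
\mathcal E(f):=\eta\int u_kf_k^2\,\di k+\iint P_{kq}(f_k-f_q)^2\,\di k\,\di q+\eta\int v_q(1-f_q)^2\,\di q.
\]
\end{lem}

\begin{proof}
Let $f:=(1+\eta\partial_\eta u/u)/2$ on $\Xf_1$ and $f:=(1-\eta\partial_\eta v/v)/2$ on $\Xf_2$. Differentiating \eqref{eq:uv} gives
\[
\eta u_kf_k+\int P_{kq}(f_k-f_q)\,\di q=0,\qquad\eta v_q(1-f_q)+\int P_{kq}(f_k-f_q)\,\di k=0.
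\]
These are the Euler--Lagrange equations of the convex functional $\mathcal E$, so $f$ is a minimizer. We multiply them by $f_k$ and $1-f_q$, integrate and add. This gives $\mathcal E(f)=-\iint P_{kq}(f_k-f_q)$. By the first equation and \eqref{eq:Nuv}, this equals $\eta\int uf=tN'(t)$.
\end{proof}

\subsection{Tight pairs}

In this subsection we assume (A2), (A4) and $d_1=0$, and we take $\eta\in(0,1]$. Besides (A4), we only use two consequences of (A2). First, taking $u=1$ and $v=1$ there shows that
\begin{equation}\label{eq:rows}
S1\ge2c_0,\qquad S^t1\ge2c_0
\end{equation}
for some $c_0>0$. Second,
\begin{equation}\label{eq:connected}
\text{if $(A,B)$ and $(A^c,B^c)$ are both closed, then $\abs A\in\{0,p\}$,}
\end{equation}
because in this situation $(SS^t)^{L_1}\ind_A=0$ a.e.\ on $A^c$.

By Lemma \ref{lem:atom}, every closed pair satisfies Hall's condition $\abs A\le\abs B$. We call a closed pair \emph{tight} if $\abs A=\abs B$, and \emph{nontrivial} if $\abs A>0$. Set operations on pairs are understood componentwise and up to null sets. A nontrivial tight pair is \emph{minimal} if it contains no other nontrivial tight pair.

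\begin{lem}\label{lem:minimal}
Finite unions and intersections of tight pairs are tight. Every nontrivial tight pair contains a minimal one, and there are only finitely many minimal pairs.
\end{lem}

\begin{proof}
The union and the intersection of two tight pairs are closed. Their values of $\abs B-\abs A$ are nonnegative and sum to zero, so both vanish.

If $(A,B)$ is nontrivial and tight, then $2c_0\le\int_Bs_{kq}\,\di q\lesssim\abs B^{1/2}$ for a.e.\ $k\in A$, by \eqref{eq:rows} and (A4). Hence $\abs A=\abs B\gtrsim1$. Distinct minimal pairs are disjoint, so their number is finite.

Given a nontrivial tight pair $(A_1,B_1)$, choose inductively a nontrivial tight pair $(A_{i+1},B_{i+1})\subset(A_i,B_i)$ with $\abs{A_{i+1}}$ within $1/i$ of the infimum over all such pairs. The intersection of this sequence is tight, nontrivial and minimal.
\end{proof}

We next record a priori bounds. For a closed pair $(A_0,B_0)$, set
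\[
\lambda:=\int u,\qquad\lambda_0:=\int_{A_0^c}u,\qquad G:=\Big\{k\in A_0^c:\int_{B_0^c}s_{kq}\,\di q\ge c_0\Big\}.
\]
We have $1/v=\eta+S^t(\ind_{A_0^c}u)$ a.e.\ on $B_0^c$, and the kernel of $SS^t$ is bounded by (A4). The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:CS}
c_0^2\le\int_{B_0^c}s_{kq}v_q\,\di q\int_{B_0^c}\frac{s_{kq}}{v_q}\,\di q\lesssim\frac{\eta+\lambda_0}{u_k},\qquad k\in G.
\end{equation}
Moreover, $v\le1/\eta$ implies $u\gtrsim\eta$. Applying \eqref{eq:CS} to the empty pair and using \eqref{eq:Nuv}, we conclude that
\begin{equation}\label{eq:apriori}
\eta\lesssim u\lesssim\lambda,\qquad v\gtrsim1/\lambda,\qquad\eta\lambda=N(t).
\end{equation}

\begin{lem}[Compactness]\label{lem:compact}
Let $(A_0,B_0)$ be closed with $\abs{A_0^c}>0$. Suppose that
\begin{equation}\label{eq:small}
\eta+\iint_{A_0^c\times B_0}u_ks_{kq}=o(\lambda_0)
\end{equation}
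along a sequence of values of $\eta$. Then there is a nonnegative $U\in\BF_1$ such that $A:=\{U>0\}$ and $B:=\{S^tU>0\}$ form a nontrivial tight pair with $A\subset A_0^c$. Moreover, $V:=\ind_B/S^tU$ satisfies $U\,SV=1$ a.e.\ on $A$.
\end{lem}

\begin{proof}
For $k\in A_0^c\setminus G$, we have $\int_{B_0}s_{kq}\,\di q\ge c_0$ by \eqref{eq:rows}. Thus $\int_{A_0^c\setminus G}u=o(\lambda_0)$ by \eqref{eq:small}. The functions $\tilde u:=\ind_Gu/\lambda_0$ are uniformly bounded by \eqref{eq:CS}. Along a subsequence, they converge weakly in $L^2$ to a bounded function $U\ge0$ that vanishes outside $G$ and has integral $1$. The pair $(A,B)$ is closed by its definition. By \eqref{eq:small}, $S^tU=0$ a.e.\ on $B_0$, so $B\subset B_0^c$.

By (A4), $S^t\tilde u\to S^tU$ pointwise. Furthermore, $S^t(\ind_{A_0^c\setminus G}u)/\lambda_0\to0$ in $L^1$, and hence a.e.\ along a further subsequence. It follows that $\lambda_0v\to V$ a.e.\ on $B$. Fatou's lemma yields $\liminf\lambda_0/u\ge SV$. Since $U\le\limsup\tilde u$ a.e., we obtain $U\,SV\le1$ a.e.\ on $A$. Therefore
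\[
\abs B=\int_BV\,S^tU=\int_AU\,SV\le\abs A.
\]
Hall's condition forces equality, which proves both claims.
\end{proof}

Let $(A_*,B_*)$ be the union of all minimal pairs. It is tight by Lemma \ref{lem:minimal}. The next estimate shows that it carries almost all of the mass $N(t)=\eta\int u$.

\begin{pro}\label{pro:concentration}
If $S$ is critical, then $\eta\int_{A_*^c}u\lesssim N(t)^2$. If in addition $p=n$, then $\eta\int_{B_*}v\lesssim N(t)^2$.
\end{pro}

\begin{proof}
As $d_1=0$, we have $p\le n$. A zero rectangle $A\times D$ of size $n$ gives the nontrivial tight pair $(A,D^c)$. Hence $(A_*,B_*)$ is nontrivial. By \eqref{eq:flux},
\begin{equation}\label{eq:cut}
\eta\int_{B_*}v+\iint_{A_*^c\times B_*}P=\eta\int_{A_*}u\le N.
\end{equation}
Together with \eqref{eq:apriori}, this implies
\[
\eta+\iint_{A_*^c\times B_*}u_ks_{kq}\lesssim\lambda N.
\]
Suppose that $(\lambda N)^{-1}\int_{A_*^c}u$ is unbounded. Then Lemma \ref{lem:compact} applies to $(A_*,B_*)$ and produces a nontrivial tight pair whose first component lies in $A_*^c$. This pair contains a minimal one, contradicting the definition of $A_*$. Thus $\eta\int_{A_*^c}u\lesssim\eta\lambda N=N^2$.

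Now let $p=n$, so that $d_2=0$ as well. By the first claim applied to $S^t$, it suffices to prove the following: if $(A,B)$ is minimal for $S$ and $(B',A')$ is minimal for $S^t$, then $\abs{B\cap B'}=0$.

Suppose not. The pair $(A'^c,B'^c)$ is tight for $S$, so $(A\setminus A',B\setminus B')$ is a tight pair strictly contained in $(A,B)$. It must be trivial, that is, $(A,B)\subset(A',B')$. By symmetry, the two pairs coincide. Hence $(A,B)$ and $(A^c,B^c)$ are both closed, and \eqref{eq:connected} shows that $(A,B)=(\Xf_1,\Xf_2)$. But this pair is not minimal, since there is a zero rectangle of size $n$.
\end{proof}

\section{Proofs of Theorem \ref{thm:reg}, Theorem \ref{thm:zero} and Theorem \ref{thm:sharp}}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
All constants in this proof are absolute. By transposition, we assume $d_1\le d_2$. Let $z=\sqrt Ee^{\ii\varphi}$ with $0<\varphi<\pi$. Proposition \ref{pro:derivative} gives $\abs{\partial_\varphi\log M}\le140(\sin\varphi)^{-2/3}$ for a.e.\ $\varphi$. This bound is integrable, so $M(z)\le CM(\ii\sqrt E)\le2CN_2$ by \eqref{eq:Nuv}. A second application of the proposition gives
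\[
\abs{\partial_\varphi M_1^{1/3}}\le CN_2^{1/3}(\sin\varphi)^{-2/3}.
\]
On the other hand, \eqref{eq:Stieltjes} and $\abs{\tau^2-z^2}\ge(\tau^2+E)\sin\varphi$ imply $M_1(z)\le N_1/\sin\varphi$. We use this bound where $\sin\varphi\ge(N_1/N_2)^{1/2}$ and integrate the differential inequality over the two remaining arcs. The result is
\begin{equation}\label{eq:M1}
M_1(z)\le C(N_1N_2)^{1/2}.
\end{equation}
Since $N(t)\le N(2t)\le2N(t)$, the bounds on $M$ and $M_1$ persist on $\Omega_E:=\{z\in\Hb:E/2\le\abs z^2\le2E\}$.

Consider
\[
H(z):=\int_{\Xf_1}r(z)=d_1+N(-z^2),
\]
where $N$ is extended to $\Cb\setminus(-\infty,0]$ by \eqref{eq:defN}. With $\Lambda:=(N_1N_2^2)^{1/3}$, Proposition \ref{pro:derivative} and \eqref{eq:M1} give $\abs{zH'(z)}\le C\Lambda(\sin\arg z)^{-2/3}$ on $\Omega_E$. Take two points of $\Omega_E$ at distance $\ell$ in the coordinate $\log z$. In this coordinate, move each of them vertically towards the line $\arg z=\pi/2$, by $\ell$ or until it reaches that line. Then join the new points by a segment. Integrating along this path yields
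\begin{equation}\label{eq:H}
\abs{H(z)-H(z')}\le C\Lambda\abs{\log z-\log z'}^{1/3},\qquad z,z'\in\Omega_E.
\end{equation}
Thus $H$ extends continuously to $\overline\Hb\setminus\{0\}$. By Stieltjes inversion, $\nu$ has a continuous density on $(0,\infty)$, given by $\pi E\nu^d(E)=-\Im H(\sqrt E)$. Now \eqref{eq:sup} and \eqref{eq:Hoelder} follow from \eqref{eq:M1} and \eqref{eq:H}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Tauber}]
By \eqref{eq:M1} and \eqref{eq:H}, the functions $z\mapsto H(\sqrt Ez)/N(E)$ are uniformly bounded and equicontinuous on $\overline{\Omega_1}$. Every limit point as $E\downarrow0$ is holomorphic in the interior and equals $(-\ii z)^{2\gamma}$ on the imaginary axis, hence everywhere. Evaluating at $z=1$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
The first assertion is part of Lemma \ref{lem:atom}. For supercritical $S$, part (ii) holds with $C=0$ by \eqref{eq:defN}, where $N>0$ because $S\ne0$. In the remaining cases, we transpose if necessary so that $p\le n$ and $d_1=0$.

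\emph{Critical case.} If $p=n$, take $f=1/3$ on $A_*\sqcup B_*$ and $f=2/3$ elsewhere. Since $P=0$ a.e.\ on $A_*\times B_*^c$, Lemma \ref{lem:Dirichlet} gives
\[
tN'\le\frac19\Big(\eta\int u+\iint_{A_*^c\times B_*}P+\eta\int v\Big)+\eta\int_{A_*^c}u+\eta\int_{B_*}v.
\]
If $p<n$, take $f=1/2$ on $A_*\sqcup B_*$ and $f=1$ elsewhere. Then
\[
tN'\le\frac14\Big(\eta\int_{A_*}u+\iint_{A_*^c\times B_*}P+\eta\int_{B_*}v\Big)+\eta\int_{A_*^c}u.
\]
In both cases, \eqref{eq:Nuv}, \eqref{eq:cut} and Proposition \ref{pro:concentration} yield $tN'\le\gamma_*N(1+CN)$ on $(0,1]$. For $\psi:=N/(1+CN)$, this means $0\le t\psi'/\psi\le\gamma_*$. This proves (ii).

\emph{Subcritical case with $p<n$.} A nontrivial tight pair would have $\abs B\le p<n$ and thus give a zero rectangle of size $n$. So there is none, and Lemma \ref{lem:compact} for the empty pair shows that $\lambda\lesssim\eta$. By \eqref{eq:apriori}, $m(-\eta^2)=u/\eta\asymp1$. As $\eta\downarrow0$, this function increases to a solution $m^0\asymp1$ of \eqref{eq:Dyson} with $\zeta=0$.

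In the variable $\log m$, the map $m\mapsto(-\zeta+S(1+S^tm)^{-1})^{-1}$ has at $(\zeta,m)=(0,m^0)$ the derivative
\[
a\longmapsto m^0\,S\frac{S^t(m^0a)}{(1+S^tm^0)^2}.
\]
Its norm on $\BF_1$ is at most $\sup S^tm^0/(1+S^tm^0)<1$. The implicit function theorem gives a solution $\tilde m$ of \eqref{eq:Dyson} that is analytic in a disc around zero and positive for real $\zeta$. For $\zeta=-\eta^2$, the functions $\eta\tilde m$ and $\eta^{-1}(1+S^t\tilde m)^{-1}$ solve \eqref{eq:uv}, so $\tilde m=m$ by uniqueness. Hence $\nu$ vanishes near zero.

\emph{Subcritical case with $p=n$.} By \eqref{eq:Nuv} and \eqref{eq:apriori}, $\lambda=\int v\gtrsim1/\lambda$. Thus Lemma \ref{lem:compact} applies to the empty pair as $\eta\downarrow0$. The only nontrivial tight pair is $(\Xf_1,\Xf_2)$, so $U>0$ a.e. For small $\eps$, (A4) gives $S^t\ind_{\{U<\eps\}}\le c_0$, and hence $S^tU\ge c_0\eps$ everywhere by \eqref{eq:rows}. We redefine $U:=1/SV$, which changes $U$ only on a null set, and replace $(U,V)$ by $(cU,V/c)$ for a suitable $c>0$. This gives a scaling in the sense of Sinkhorn and Knopp \cite{SK}:
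\[
U\asymp1,\qquad V\asymp1,\qquad U\,SV=1,\qquad V\,S^tU=1,\qquad\int U=\int V.
\]
For complex $\eta$ near zero, consider the system
\begin{equation}\label{eq:gauge}
u(\eta+Sv)+\int u-\int v=1,\qquad v(\eta+S^tu)=1.
\end{equation}
Integrating and subtracting gives $(\eta+p)(\int u-\int v)=0$. Thus every solution of \eqref{eq:gauge} solves \eqref{eq:uv}. Write $u=Ue^a$ and $v=Ve^b$, and let $W$ be the operator with the doubly stochastic kernel $U_ks_{kq}V_q$. The linearization of \eqref{eq:gauge} at $\eta=0$, $a=b=0$ is
\[
\mathcal L(a,b)=\big(a+Wb+\ell,\;b+W^ta\big),\qquad\ell:=\int Ua-\int Vb.
\]
Suppose that $\mathcal L(a,b)=0$ in $L^2$. Integrating both components and subtracting gives $\ell=0$. Testing against $(\bar a,\bar b)$ then gives $\iint W_{kq}\abs{a_k+b_q}^2=0$. We apply \eqref{eq:connected} to the preimages of Borel sets under $a$ and $-b$, and find that $a$ is constant. Hence $b=-W^ta$ is the opposite constant, and $\ell=0$ forces $a=b=0$.

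By (A4), $\mathcal L-1$ is compact on $L^2$ and bounded from $L^2$ to $\BF$. Therefore $\mathcal L$ is invertible on $L^2$, and then also on $\BF$. The implicit function theorem gives a solution of \eqref{eq:gauge} that is analytic near $\eta=0$ and positive for real $\eta$. By uniqueness in \eqref{eq:QVE}, $\mf$ extends analytically to a disc around zero, with $\mf_k(0)=\ii U_k$. The symmetric measure $\rho_k$ thus has the density $U_k/\pi+\ord(\tau^2)$ near zero. Substituting $E=\tau^2$ proves the claim with $c=U/\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
All examples come from one family with two types of columns. Fix $d_1,d_2\ge0$ and a probability measure $\mu$ on $(0,1]$. Let $\pi_1:=(1+d_1)\delta_0+\mu$ on $\Xf_1:=\supp\pi_1$. Let $\Xf_2:=\{1,2\}$ with $\pi_2(\{1\}):=1+d_2$ and $\pi_2(\{2\}):=1$. Define
\[
s_{a1}:=a,\qquad s_{a2}:=1,\qquad a\in\Xf_1.
\]
Then $p=2+d_1$ and $n=2+d_2$. The only zero rectangle is $\{0\}\times\{1\}$, of size $2+d_1+d_2$. By Lemma \ref{lem:atom}, the notation $d_1,d_2$ agrees with \eqref{eq:defN}. If exactly $j\in\{0,1,2\}$ of these two numbers vanish, then $\gamma_*=1/(j+1)$, so all three cases of \eqref{eq:gamma} are covered.

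Conditions (A1) and (A4) are clear, and (A2) holds with $L_1=L_2=1$. Below, $\mu$ either has a positive continuous density on $(0,1]$ or consists of atoms that can accumulate only at zero. In both cases $\int(\eps+(a-a')^2)^{-1}\pi_1(\di a')$ increases to infinity as $\eps\downarrow0$, for each $a$ in the compact set $\Xf_1$. The divergence is uniform by Dini's theorem. Since $\Xf_2$ is finite, (A3) follows.

We now solve the equation. For $t\in\Cb\setminus(-\infty,0]$ and $\eta=\sqrt t$, the functions $(u,v)=-\ii\mf(\ii\eta)$ have positive real parts and satisfy
\[
\frac1{u_a}=\eta+v_2+(1+d_2)av_1,\qquad\frac1{v_1}=\eta+\int au_a\,\pi_1(\di a),\qquad\frac1{v_2}=\eta+\int u.
\]
Define
\[
\omega=\omega(t):=\frac{\eta+v_2}{(1+d_2)v_1},\qquad g(\omega):=\int\frac{\omega}{\omega+a}\,\mu(\di a),\qquad b:=d_2+g,\qquad h:=d_1+g+\omega b.
\]
Note that $\omega(t)\notin(-\infty,0]$. The first equation reads $(\eta+v_2)u_a=\omega/(\omega+a)$. Multiplying the second by $(1+d_2)v_1$ then gives $(1+d_2)\eta v_1=b$, and hence $\eta(\eta+v_2)=\omega b$. Multiplying the third by $\eta+v_2$ gives $\eta/v_2=h$. It follows that $\omega b=t+t/h$ and, by \eqref{eq:Nuv}, that $h=t+d_1+N(t)$. We arrive at
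\begin{equation}\label{eq:model}
t=T(\omega):=\frac{\omega bh}{1+h},\qquad N(t)=h-d_1-t=g+\frac{\omega b}{1+h}.
\end{equation}
The function $T$ is strictly increasing on $(0,\infty)$ with $T(0+)=0$. Thus $\omega(t)\downarrow0$ as $t\downarrow0$. Since $g(\omega)\ge\omega/(1+\omega)$ for $\omega>0$, we obtain for small $t>0$ that
\begin{equation}\label{eq:modelcomp}
N(t)\asymp g(\omega),\qquad t\asymp\omega g(\omega)^j.
\end{equation}

\emph{Proof of (i).} An admissible $\psi$ is continuous, and $t/\psi(t)^j$ is strictly increasing with limit zero at zero. Define $\Psi$ near zero by $\Psi(t/\psi(t)^j)=\psi(t)$. Then $\Psi$ is nondecreasing, $\Psi(0+)=0$, and $\Psi(\omega)/\omega=\psi(t)^{j+1}/t$ is nonincreasing. We extend it to $(0,1]$ by a constant if necessary. These properties give $\Psi(x)\le\Psi(\omega)(1+x/\omega)$, so the least concave majorant of $\Psi$ lies between $\Psi$ and $2\Psi$.

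Interpolate this majorant linearly between the points $2^{-l}$, $l\ge0$. The result is concave, nondecreasing and comparable to $\Psi$. It therefore has the form $\sum_{l\ge0}\mu_l\min\{1,2^l\omega\}$ with summable $\mu_l\ge0$. For $\mu$ proportional to $\sum_l\mu_l\delta_{2^{-l}}$, we get $g\asymp\Psi$ near zero. Now \eqref{eq:modelcomp} and $\psi(2t)\le2\psi(t)$ give $N\asymp\psi$.

\emph{Proof of (ii).} Let $\mu(\di a)=\beta a^{\beta-1}\di a$ with $\beta>0$. Then
\[
g(\omega)=\beta\omega^\beta\int_0^{1/\omega}\frac{x^{\beta-1}}{1+x}\,\di x\quad(\omega>0),\qquad\omega g'=\beta g-\frac{\beta\omega}{1+\omega}.
\]
The differential equation shows that, near zero, $g$ extends smoothly to both sides of the negative axis. Integrating it along circles shows that $g\to0$ and $\omega g'\to0$ as $\omega\to0$, uniformly for $\abs{\arg\omega}\le\pi$. For $\beta<1$, it also gives $g=c\omega^\beta+\ord(\abs\omega)$ with $c>0$.

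If $j\ge1$, we use these measures for $\beta<1$. For $\beta=1$ we use $\mu=\delta_1$ instead, so that $g=\omega/(1+\omega)$. By \eqref{eq:model}, there are $c_1,c_2>0$ such that, uniformly in $\arg\omega$ as $\omega\to0$,
\begin{equation}\label{eq:modelasymp}
T(\omega)=c_1\omega^{1+j\beta}(1+o(1)),\qquad g+\frac{\omega b}{1+h}=c_2\omega^\beta(1+o(1)).
\end{equation}
The first relation also holds for $j=0$ and every $\beta>0$. In particular, $\abs T$ is bounded away from zero on each small circle $\abs\omega=\varrho$. Hence $\abs{\omega(t)}\ne\varrho$ for all $t$ in a sufficiently small slit disc. By connectedness, $\omega(t)\to0$ as $t\to0$ in $\Cb\setminus(-\infty,0]$. Taking logarithms, continued from the positive axis, we find
\begin{equation}\label{eq:logomega}
(1+j\beta)\log\omega(t)=\log(t/c_1)+o(1).
\end{equation}
For $j\ge1$, this gives $N(t)=c_3t^\gamma(1+o(1))$ uniformly in $\arg t$, with $c_3>0$ and $\gamma=\beta/(1+j\beta)$. Since $\pi E\nu^d(E)=\Im N(-E+\ii0)$, the density has the required form. As $\beta$ ranges over $(0,1]$, the exponent $\gamma$ ranges over $(0,\gamma_*]$.

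For $j=0$, write $T=\omega R(\omega,g)$. Here $R$ is a rational function with real coefficients and $R(0,0)=c_1>0$. Let $\omega$ be a limit point of $\omega(-E+\ii y)$ as $y\downarrow0$. By \eqref{eq:logomega}, it is approached from $\Hb$, and $\omega=-c_1^{-1}E(1+o(1))$. The imaginary part of $\omega=-E/R(\omega,g)$ gives $\Im\omega=\ord(E\Im g)$. Using $\omega g'\to0$, we deduce
\[
\Im g(\omega)=\Im g(\Re\omega+\ii0)+o(\Im\omega/E)=\pi\beta\abs{\Re\omega}^\beta+o(\Im g(\omega)).
\]
Finally, $\pi E\nu^d(E)=\Im h=(1+\ord(E))\Im g$ by \eqref{eq:model}. This proves (ii) with $\gamma=\beta$.

\emph{Proof of (iii).} Let $\mu=\sum_{l\ge1}2^{-l}\delta_{a_l}$ with $a_l=e^{-l^2}$, and let $\varrho_l:=e^{-l^2-l}$. Consider the annulus $\varrho_l/4\le\abs\omega\le4\varrho_l$ for large $l$. There, the atoms $a_i$ with $i>l$ contribute $2^{-l}(1+\ord(e^{-l}))$ to $g$, and the other atoms contribute $\ord(2^{-l}e^{-l})$. Hence $T(\omega)=\kappa_l\omega(1+o(1))$ on this annulus as $l\to\infty$, for some constants $0<\kappa_l\lesssim1$.

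Let $\kappa_l\varrho_l/2<\abs t<2\kappa_l\varrho_l$. By Rouch\'e's theorem, $T(\omega)=t$ has exactly one solution in the annulus. This solution is simple, so it depends holomorphically on $t$. For $t>0$ it is positive by the intermediate value theorem, and therefore equals $\omega(t)$. By \eqref{eq:model}, $N$ extends holomorphically across $(-2\kappa_l\varrho_l,-\kappa_l\varrho_l/2)$. Thus $\nu$ vanishes on a sequence of intervals tending to zero.

On the other hand, \eqref{eq:modelcomp} gives $N(t)/t\gtrsim g(\omega)/\omega\to\int a^{-1}\mu(\di a)=\infty$ as $t\downarrow0$. So $\nu$ charges every interval $(0,\delta)$. This proves (iii).
\end{proof}

The profiles in this proof all have the same $2\times2$ zero pattern, and the exponent is tuned by small variances. We close with a Young diagram shaped profile, of the kind studied in \cite{DH,CLM,BC,Hear}, where it is tuned by a slope.

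\begin{ex}\label{ex:polygon}
Let $\Xf_1=\Xf_2=[0,2]$ with the Lebesgue measure, and let $\alpha\in[0,1)$. Set $q(k):=1+\alpha(k-1)$. Let $s_{kq}=0$ if $k>1$ and $q<q(k)$, and $s_{kq}=1$ otherwise. This profile is critical and satisfies (A2) with $L_1=L_2=1$. Its rows and columns are piecewise $1/2$-H\"older continuous in $L^2$, which implies (A3) by \cite[Remark 2.4]{Alt}.

Put $c:=t+N(t)$, $U(k):=\eta+\int_0^ku$ and $V(q):=\eta+\int_q^2v$. For $k\in(1,2]$, identity \eqref{eq:flux} for the closed pair $([k,2],[q(k),2])$ reads $U(k)V(q(k))=c+(1-\alpha)(k-1)$. Moreover, $U'(k)=1/V(q(k))$, $U(1)=\eta(1+1/c)$ and $U(2)=c/\eta$. Integrating $U'/U$ over $[1,2]$ gives
\[
t=\frac{c^2}{1+c}\Big(\frac{c}{1-\alpha+c}\Big)^{1/(1-\alpha)}.
\]
Thus $N(t)$ is asymptotic to a positive multiple of $t^\gamma$ with $\gamma=(1-\alpha)/(3-2\alpha)$. By Corollary \ref{cor:Tauber}, $\nu^d(E)$ is asymptotic to a positive multiple of $E^{\gamma-1}$. These exponents fill $(0,1/3]$.
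\end{ex}

\end{document}
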